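# Crystal lobes of every period and a $t^{2/5}$ law for the quantum devil's staircase in a dipolar XXZ spin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Without tunneling, the density of a chain of dipolar hard-core bosons is a complete devil's staircase in the chemical potential. Its fate at finite tunneling $t$ has been studied numerically and in low-order perturbation theory. We prove that the plateau at every filling $p/q$ survives for $t\le c\,q^{-5}$, with $c$ independent of $p$ and $q$. The tunneling may be long-ranged and of either sign. Each resulting lobe has crystalline order and a charge gap. The set of chemical potentials at which the density differs from its classical value has measure of exact order $t^{2/5}$. Inside the lobes, off-diagonal correlations decay at least as fast as $r^{-3}$, and this exponent is attained for ferromagnetic dipolar tunneling. The results extend to repulsion $r^{-\alpha}$ with $\alpha\ge3$.

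## I. Introduction

A convex long-range repulsion orders particles on a chain into generalized Wigner crystals [1]. Every rational filling is stable on an interval of chemical potential, and these intervals form a complete devil's staircase [2]. The crystal of period $q$ is held together by the tail of the interaction at distance $q$, so crystals of long period are very sensitive to quantum fluctuations.

Hauke *et al.* [3] proposed a trapped-ion simulation of the dipolar XXZ chain, in which both repulsion and tunneling decay as $r^{-3}$. They resolved the lobes at fillings $1/2$ and $1/3$ with the density-matrix renormalization group and observed algebraic off-diagonal correlations inside them (see also Ref. [4]). For nearest-neighbor tunneling, Burnell *et al.* [5] computed the lobes to third order. From the first-order boundaries they estimated that the liquid occupies a range of chemical potential of order $t^{2/5}$. Related work treats van der Waals repulsion perturbatively [6] and shallow lattices by Luttinger theory [7].

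The rigorous results known to us do not cover this situation. Quantum Pirogov–Sinai theory [8] starts from a classical Hamiltonian of finite range. References [9,10] establish stability of degeneracy or symmetry breaking for perturbations of local models. Closest to our problem, Shi and Xue [11] recently proved that the $1/3$ plateau persists for a thin-torus quantum Hall interaction. They also treat the Coulomb case at bounded $q$, under joint conditions on size and geometry. To control the staircase as a whole, one needs estimates that are uniform in the system size and have the correct dependence on $q$.

Here we provide such estimates for hard-core bosons with Hamiltonian

$$H=\sum_{i<j}\frac{n_in_j}{(j-i)^{\alpha}}-\mu\sum_i n_i+\sum_{i<j}t_{j-i}\,(b_i^\dagger b_j+b_j^\dagger b_i).\tag{1}$$

We assume $\alpha\ge3$, real amplitudes $|t_r|\le t\,r^{-3}$, and $|t_1|=t>0$. The spin chain of Ref. [3], in units of $J\cos\theta>0$ and after a shift of $\mu$ by $\zeta(3)$, is the case $\alpha=3$, $t_r=\tan\theta/(2r^3)$. Nearest-neighbor tunneling is also included.

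Section II states the results, and Sec. III rewrites the model in terms of a height function. In Sec. IV we show that defects cost energy in the quantum chain. Section V uses this bound to exclude free solitons, which establishes the lobes. Section VI treats the whole staircase, and Sec. VII the correlations. Section VIII lists what remains open. Throughout, $c$ and $C$ are positive constants that depend only on $\alpha$.

## II. Behavior of the model

Let $g_t(\mu)$ be the ground-state energy per site in the thermodynamic limit. It is concave, and the density $\rho_t=-\partial_\mu g_t$ is defined outside a countable set. The subscript $0$ denotes the model without tunneling.

### A. The classical staircase

For $s\ge2$ let
$$W_s=(s-1)^{-\alpha}-2s^{-\alpha}+(s+1)^{-\alpha}\asymp s^{-\alpha-2}.$$
The classical plateau at a reduced fraction $0<p/q<1$ has width and center [2,11]
$$w_q=\sum_{q\mid s}sW_s\asymp q^{-\alpha-1},\qquad \mu_c(p/q)=\sum_{s\ge2} sW_s\lfloor ps/q\rfloor-\frac{w_q}{2}.$$
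The plateaus are disjoint and lie in $[0,2\zeta(\alpha)]$. Their widths add up to $\sum_s s(s-1)W_s=2\zeta(\alpha)$.

### B. Finite tunneling

**Theorem 1.** There is $\varepsilon_0>0$, depending only on $\alpha$, with the following property. Let $0<p/q<1$ be reduced, let $0<\lambda\le1$, and suppose that
$$\varepsilon:=t\,q^{\alpha+2}\lambda^{-\alpha/(\alpha-1)}\le\varepsilon_0 .$$
Then, on the interval $|\mu-\mu_c(p/q)|\le(1-\lambda)w_q/2$:

(a) The energy $g_t$ is affine with slope $-p/q$.

(b) The infinite chain has $q$ distinct ground states, related by translations. In each of them, any $q$ consecutive sites agree with one fixed classical crystal with probability at least $1-C\varepsilon$.

(c) In these states, changing the particle number costs at least $c\lambda q^{-\alpha-2}$.

**Theorem 2.** For all sufficiently small $t$,
$$c\,t^{(\alpha-1)/(\alpha+2)}\le\big|\{\mu:\rho_t(\mu)\ne\rho_0(\mu)\}\big|\le C\,t^{(\alpha-1)/(\alpha+2)} .$$
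The upper bound also holds for the set of $\mu$ outside all plateaus. The power $q^{\alpha+2}$ in Theorem 1 cannot be lowered.

For dipoles the exponent is $2/5$, and for van der Waals repulsion it is $5/8$.

**Theorem 3.** In the states of Theorem 1,
$$|\langle b_i^\dagger b_j\rangle|\le C_{q,\lambda}|i-j|^{-3}\qquad(i\ne j).$$
If $t_r=-t/r^3$, and the crystal occupies exactly one of the sites $i,j$, then $\langle b_i^\dagger b_j\rangle\ge c\,t\,|i-j|^{-3}$.

## III. Height representation

Fix $p/q$, put $\kappa=q^{-\alpha-2}$, and write $\mu=\mu_c+\nu w_q/2$ with $|\nu|\le1-\lambda$.

### A. Defects and phases

To an occupation pattern $\eta$ we assign an integer height by $h(x)-h(x-1)=qn_x-p$. Only differences of heights will matter. We call the arguments of $h$ *points*. A block of $s$ sites $x+1,\dots,y$ holding $N$ particles has excess
$$D_{xy}=N-ps/q=[h(y)-h(x)]/q .$$
The $q$ *crystals* are the patterns whose height takes only $q$ consecutive values. A pair of points is *violated* if $|D_{xy}|\ge1$. Define
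$$f(D)=\tfrac12\lfloor D\rfloor\lceil D\rceil,\qquad f_\nu(D)=f(D)-\tfrac{\nu}{2}D\,\mathbf 1_{D\in\mathbb Z}.$$
Then $f=0$ for $|D|<1$, and $f\ge\frac12$ otherwise. Moreover $\lambda f\le f_\nu\le2f$.

Since $r^{-\alpha}=\sum_{s>r}(s-r)W_s$, the repulsion is the sum of $W_sN(N-1)/2$ over all blocks. Up to a constant depending on $s$,
$$f_\nu(D)=\tfrac12N(N-1)-\Big(\lfloor ps/q\rfloor-\tfrac{1-\nu}{2}\mathbf 1_{q\mid s}\Big)N .$$
Each site lies in $s$ blocks of length $s$. Hence the classical part of $H$, measured from the crystal energy, is
$$U=\sum_{y-x\ge2}W_{y-x}\,f_\nu(D_{xy})\ge0 .\tag{2}$$
This is the block-count form [11] of Hubbard's argument [1].

Divide the points into *cells* $A_j=\{jq,\dots,jq+q-1\}$. The *phase* $u_j$ is the mean height on $A_j$. The defect strength is
$$e_j=2\sum_{\substack{x<y\\ x,y\in A_{j-1}\cup A_j}}\Big(\frac{2q}{y-x}\Big)^{2}f(D_{xy}).$$
Either $e_j=0$ or $e_j\ge1$. The pairs counted in $e_j$ contribute at least $c\lambda\kappa e_j$ to $U$, and each pair is counted in at most two $e_j$.

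The heights in a cell form a complete residue system modulo $q$. For two such systems $B,B'$, put
$$\Phi(B,B')=\sum_{a\in B,\,a'\in B'}f\big((a-a')/q\big).$$
If $\bar B,\bar B'$ denote their means, then
$$2\Phi(B,B')=\Phi(B,B)+\Phi(B',B')+(\bar B-\bar B')^2 .\tag{3}$$
To see this, let $\beta$ be the fractional part of $D$, so that
$$2f(D)=D^2+(1-2\beta)\mathbf 1_{\beta\ne0}\,D-\beta(1-\beta).$$
The coefficient of $D$ sums to zero over $a$ at fixed $a'$, and over $a'$ at fixed $a$. The linear term therefore drops out. The last term sums to a constant. The first gives the two variances plus $(\bar B-\bar B')^2$, and Eq. (3) follows.

With $v_j=\Phi(h(A_j),h(A_j))$ we obtain
$$v_{j-1}+v_j+(u_j-u_{j-1})^2\le e_j .\tag{4}$$
If $v_j=0$, the heights in $A_j$ are the $q$ consecutive integers centered at $u_j$.

### B. Finite chains

Let $\mathcal H_L$ be spanned by the infinite patterns that agree with some crystal on the sites $i\le0$ and with some crystal on the sites $i>L$. The two exterior crystals may differ. Let $T_L$ be the tunneling within $1,\dots,L$, and set
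$$K_L=U+T_L-tL/q,\qquad \Omega_L=\min\operatorname{spec}K_L .$$
Because $\sum_s s^3W_s<\infty$, the operator $K_L$ differs from the open-chain Hamiltonian minus $(g_0+t/q)L$ by a term bounded uniformly in $L$.

A crystal trial state gives $\Omega_L\le-tL/q$. There are therefore infinitely many $L$ such that
$$\Omega_L\le\Omega_{L'}\quad\text{for all }0\le L'\le L.\tag{5}$$
In Secs. IV, V and VII we use only these lengths. For them, shortening the chain cannot lower its ground-state energy.

## IV. Local energy bound

### A. Cutting out defects

Let $j_1<j_2$ and $e_{j_1}=e_{j_2+1}=0$. Let $x$ be the last point of $A_{j_1}$. There is a unique $y\in A_{j_2}$ with $h(y)-u_{j_2}=h(x)-u_{j_1}$. Delete the sites $x+1,\dots,y$ and close the gap. Since the phases have been matched, the exteriors remain crystals. The new pattern $\tilde\eta$ belongs to $\mathcal H_{L'}$, where $L'$ counts the surviving sites of $1,\dots,L$.

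**Lemma 1.**
$$U(\tilde\eta)-U(\eta)\le-c\lambda\kappa\sum_{j_1+1<j<j_2}e_j+C\kappa\sum_{j<j_1}\frac{e_j}{(j_1-j)^{\alpha-1}}+C\kappa\sum_{j>j_2}\frac{e_j}{(j-j_2)^{\alpha-1}} .$$

*Proof.* The blocks that meet the deleted segment disappear. All have nonnegative energy, and those inside the segment give the first term.

The only new blocks straddle the junction. Consider those that run from $A_{j_1-k}$ to $A_{j_2+k'}$, with $k,k'\ge0$. Their length is at least $(k+k'-1)q$. By Eq. (3), the sum of $f$ over them is at most
$$v_{j_1-k}+(u_{j_1-k}-u_{j_1})^2+v_{j_2+k'}+(u_{j_2+k'}-u_{j_2})^2 .$$
This vanishes for $k+k'\le1$. By Eq. (4) and the Cauchy–Schwarz inequality, it is at most
$$Ck\sum_{0\le i<k}e_{j_1-i}+Ck'\sum_{1\le i\le k'}e_{j_2+i}.$$
Multiply by $C\kappa(k+k')^{-\alpha-2}$ and sum over $k+k'\ge2$. ∎

### B. Bound on the tunneling

A hop $\eta\to\eta'$ between sites $i$ and $i+r$ shifts $h$ by $\pm q$ on the interval of points $I=\{i,\dots,i+r-1\}$. We say that it *starts* in the cell containing $i$.

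A cell admits up to order $q$ short hops, so a norm bound would lose a power of $q$. The next lemma uses the fact that most of these hops create costly violations.

**Lemma 2.** There are weights $\gamma(\eta,\eta')>0$ with $\gamma(\eta,\eta')\gamma(\eta',\eta)=1$, equal to $1$ unless $I$ lies in a single cell, such that for every $\eta$
$$\sum_{\text{hops starting in }A_j}r^{-3}\gamma(\eta,\eta')\le C\,[1+\min(e_j,e_{j+1})].$$

*Proof.* Intervals that cross a given cell boundary have total weight at most $\sum_r r\cdot r^{-3}\le C$.

For $I\subset A_j$, let $s(I,\eta)$ be the length of the shortest violated pair with one point in $I$ and the other in $A_j\setminus I$. Put $s(I,\eta)=q$ if there is none. Write $s=s(I,\eta)$ and $s'=s(I,\eta')$, and define $\gamma(\eta,\eta')=(s'/s)^2$.

If $s<q$, then $\gamma\le(q/s)^2$, and we charge this amount to the shortest violated pair. At most $2r$ intervals of length $r$ separate a given pair. The total charge is thus at most $C\min(e_j,e_{j+1})$.

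If $s=q$, then $\gamma=(s'/q)^2$. Fix $r$ and consider hops that raise $h$; lowering is analogous. Take two such hops, on $I$ and on $I+d$ with $d>0$. Let $z$ be the left end of $I$ and $y$ the right end of $I+d$. Suppose both hops have $s'>d+r-1=y-z$. Raising $I$ does not violate $(z,y)$, so $h(z)<h(y)$. Raising $I+d$ does not violate it either, so $h(y)<h(z)$. This is impossible.

Consequently, for $r\le\sigma\le q$, hops with $s'\ge2\sigma$ are more than $\sigma$ apart, and there are at most $2q/\sigma$ of them. Summing over $\sigma=r,2r,4r,\dots$, the hops with $s'\ge2r$ contribute at most $C$ to $\sum\gamma$. The others contribute at most $4r^2/q$. Finally, $\sum_{r\le q}r^{-3}(1+r^2/q)\le C$. ∎

We use the lemma through the following consequence of the arithmetic-geometric mean inequality. For any set of hops closed under reversal and any vector $\phi$,
$$\sum r^{-3}|\phi(\eta)\phi(\eta')|\le\sum r^{-3}\gamma(\eta,\eta')|\phi(\eta)|^2 .\tag{6}$$

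### C. An operator inequality

Let $M$ be the smallest multiple of $32$ exceeding $C_1\lambda^{-1/(\alpha-1)}$, where the large constant $C_1$ is fixed below. For a cell index $m$, define
$$\mathcal E_m=\sum_j\frac{e_j}{(1+|j-m|/M)^2}.$$

**Proposition 1.** If $\varepsilon\le\varepsilon_0$ and Eq. (5) holds, then for every $m$
$$K_L-\Omega_L\ge c\lambda\kappa\,(\mathcal E_m-C\varepsilon).\tag{7}$$

*Proof.* We measure a neighborhood of $A_m$, cut out its defects, and compare with the shorter chain.

*Choice of neighborhood.* Put $S(R)=\sum_{|j-m|\le R}e_j$. Let $R$ be the first of $M,2M,4M,\dots$ with $S(R)<R/M$. Either $R=M$ and $S(M)=0$, or $S(R/2)\ge R/(2M)$. In both cases
$$S(M)\le S(R/2),\qquad S(R)\le2S(R/2),\qquad R\le M+2MS(R/2).\tag{8}$$

*Choice of cuts.* On each side of $m$, consider the indices at distance between $R/2+2$ and $3R/4$. Discard those within $M/32$ of an index $j$ with $|j-m|\le R$ and $e_j\ne0$. There are fewer than $R/M$ such $j$, so at least $R/8$ candidates remain on each side.

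Averaged over these candidates $j'$, the sum $\sum_{|j-m|\le R}e_j|j-j'|^{1-\alpha}$, taken over the nonzero $e_j$, is at most $CM^{1-\alpha}S(R)$. Let $j_1$ and $j_2$ be the leftmost minimizers on the two sides. The indices with $|j-m|>R$ contribute at most $CM^{1-\alpha}\mathcal E_m$ to the error sums of Lemma 1. Hence
$$U(\tilde\eta)-U(\eta)\le-c\lambda\kappa S(R/2)+C\kappa M^{1-\alpha}[S(R)+\mathcal E_m].\tag{9}$$

*Comparison of energies.* Let $X(\eta)$ be the union of the cells $m-R-1,\dots,m+R$. Any pattern with the same height differences on $X(\eta)$ has the same $R$ and the same cuts. This divides the patterns into classes, and the deletion is injective on each class.

Project a vector $\phi$ onto each class, perform the deletion, and apply Eq. (5). Summing over classes shows that $\Omega_L\|\phi\|^2$ is at most $\langle\phi|K_L|\phi\rangle$ plus the resulting change of energy. Besides Eq. (9), this change has three parts.

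1. The term $-tL/q$ increases by at most $2Rt$.
2. Hops across the new junction have total norm at most $Ct$. Other hops that alter the retained occupations inside $X$ have zero expectation in the new states.
3. Old hops with $I\cap X(\eta)\ne\emptyset$ are lost, while those with $I\cap X(\eta)=\emptyset$ are reproduced exactly. A hop of the second kind stays in its class, so the lost hops are closed under reversal. By Eq. (6) and Lemma 2, they cost at most $Ct\,\langle\phi|R+S(R)|\phi\rangle$.

Now use Eq. (8). Choose $C_1$ so large that $M^{1-\alpha}\ll\lambda$. Then choose $\varepsilon_0$ so small that $Mt\le C\varepsilon\lambda\kappa\ll\lambda\kappa$. We obtain
$$K_L-\Omega_L\ge c\lambda\kappa\sum_{|j-m|\le M}e_j-C\kappa M^{1-\alpha}\mathcal E_m-CMt .$$
Write this with center $m'$, multiply by $M^{-1}(1+|m'-m|/M)^{-2}$, and sum over $m'$. These weights have bounded sum. The first sum on the right becomes at least $c\,\mathcal E_m$, while $\mathcal E_{m'}$ becomes at most $C\mathcal E_m$. For large $C_1$ the second term is absorbed by the first, which gives Eq. (7). ∎

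## V. Exclusion of solitons

Equation (7) shows that defects are rare. A plateau requires more: solitons, which are net steps of the phase, must be absent even at arbitrarily low density. We therefore build weights that single out a soliton among virtual soliton–antisoliton pairs and change little under hops. They enter through the standard localization identity [12].

**Proposition 2.** Under the assumptions of Proposition 1, let $\psi$ be a normalized eigenvector of $K_L$ with eigenvalue $\Omega_L+E$. Put $\delta=\varepsilon+E/(\lambda\kappa)$. Then for all $k<l$,
$$\langle e_k\rangle_\psi\le C\delta,\qquad \operatorname{Prob}_\psi(u_k\ne u_l)\le C\delta .$$

*Proof.* The first bound follows from Eq. (7). We treat the event $G=\{u_l>u_k\}$; the opposite inequality is handled in the same way.

*The weights.* On $G$, put $\xi_j=\mathbf 1_{u_j>u_k}$ for $k\le j\le l$, and
$$F(z)=\prod_{j=k+1}^{l}(j-z)^{\xi_{j-1}-\xi_j}.$$
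The upward steps of $\xi$ are poles of $F$ and the downward steps are zeros. They alternate, beginning and ending with a pole. Hence
$$F(z)=\sum_{\text{poles }j}\frac{a_j}{j-z},\qquad 0<a_j\le\operatorname{Im}F(j+\mathrm i).$$
By M. Riesz's theorem [13], convolution with $\mathbf 1_{m\ne0}/m$ is bounded on $\ell^{3/2}(\mathbb Z)$. The same holds for $1/(m+\mathrm i)$, since the difference of the kernels is summable. Therefore
$$\sum_{m\in\mathbb Z}|F(m+\mathrm i)|^{3/2}\le C\sum_{\text{poles }j}|F(j+\mathrm i)|^{3/2}.$$

On $G$, let $\chi_m$ be proportional to $|F(m+\mathrm i)|^{3/4}$ and normalized by $\sum_m\chi_m^2=1$. Off $G$, let $\chi_m=0$. At a pole $j$ we have $u_j\ne u_{j-1}$, so $\mathcal E_j\ge e_j\ge1$. Thus
$$Y:=\sum_m\langle\chi_m^2\,\mathcal E_m\rangle_\psi\ge c\operatorname{Prob}_\psi(G).\tag{10}$$

*Localization.* For any real function $\chi$ of the pattern,
$$\langle\chi\psi|K_L-\Omega_L|\chi\psi\rangle=E\|\chi\psi\|^2-\tfrac12\sum_{\eta,\eta'}[\chi(\eta)-\chi(\eta')]^2\,\overline{\psi(\eta)}\,(T_L)_{\eta\eta'}\,\psi(\eta').$$
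Sum this over $\chi=\chi_m$ and apply Eq. (7):
$$c\lambda\kappa(Y-C\varepsilon)\le E+t\sum_{\text{hops}}r^{-3}|\psi(\eta)\psi(\eta')|\sum_m[\chi_m(\eta)-\chi_m(\eta')]^2 .\tag{11}$$

*Hops that meet $A_k$ or $A_l$.* For these the sum over $m$ is at most $2$. By Lemma 2, they contribute at most $Ct(1+\delta)$.

*The remaining hops.* These preserve $G$ and $u_k$, and they matter only if they lie between $A_k$ and $A_l$. Suppose such a hop meets $\ell$ cells, $j,\dots,j+\ell-1$. It moves their phases in the same direction, so all $\xi_{j'}$ that change do so in the same direction.

Changing $\xi_{j'}$ from $0$ to $1$ multiplies $F$ by $(j'+1-z)/(j'-z)$. At $z=m+\mathrm i$, these factors have modulus above $1$ for $j'\ge m$ and below $1$ for $j'<m$. Including all factors of one kind gives a telescoping product. The ratio $\varrho_m$ of the new and old values of $|F(m+\mathrm i)|$ therefore satisfies
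$$\varrho_m^{\pm1}\le1+y,\qquad y=\frac{\ell}{\sqrt{1+d^2}},\qquad d=\operatorname{dist}\big(m,[j,j+\ell]\big).$$

For nonzero vectors $\mathbf a,\mathbf a'$ one has
$$\Big\|\frac{\mathbf a}{\|\mathbf a\|}-\frac{\mathbf a'}{\|\mathbf a'\|}\Big\|^2\le\frac{\|\mathbf a-\mathbf a'\|^2}{\|\mathbf a\|\,\|\mathbf a'\|}.$$
It follows that
$$\begin{aligned}\sum_m[\chi_m(\eta)-\chi_m(\eta')]^2&\le\sum_m\chi_m(\eta)\chi_m(\eta')\big(\varrho_m^{3/4}+\varrho_m^{-3/4}-2\big)\\&\le C\sum_m\chi_m(\eta)\chi_m(\eta')\min(y^2,y^{3/4}).\end{aligned}$$

We now apply Eq. (6) to $\phi=\chi_m\psi$ for each $m$.

For $\ell=1$ we have $y^2\le C(1+|j-m|)^{-2}$. Lemma 2 bounds these hops by $Ct\langle\chi_m^2(1+\mathcal E_m)\rangle_\psi$.

For $\ell\ge2$ we have $\gamma=1$, and the hops with given $j$ and $\ell$ satisfy $\sum r^{-3}\le C\ell^{-3}$. Also $\sum_j\min(y^2,y^{3/4})\le C\ell^{7/4}$. Since $\sum_\ell\ell^{-5/4}<\infty$, these hops contribute at most $Ct\langle\chi_m^2\rangle_\psi$.

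Equation (11) becomes
$$c\lambda\kappa(Y-C\varepsilon)\le E+Ct(1+\delta+Y).$$
Since $t\le\varepsilon\lambda\kappa$, we get $Y\le C\delta$ for small $\varepsilon_0$. Equation (10) completes the proof. ∎

**Proof of Theorem 1.** The operator $K_L$ conserves the two exteriors and the particle number $N$ in $1,\dots,L$. In each such sector, the difference $u_{+\infty}-u_{-\infty}$ of the exterior phases has a definite value. If it is nonzero, choose $k$ and $l$ in the exteriors. The probability in Proposition 2 is then $1$, so $E\ge c\lambda\kappa$ for small $\varepsilon_0$.

A ground state $\psi_L$, chosen within one sector, therefore has equal exterior phases. This implies $|N-pL/q|<1$. Using $\psi_L$ as a trial state at any other $\mu'$ gives
$$g_t(\mu')\le g_t(\mu)-(\mu'-\mu)\,p/q .$$
If $\mu'$ also lies in the interval, we may exchange $\mu$ and $\mu'$. This proves (a).

By Proposition 2, for every $j$ we have $e_j=0$ and $u_j=u_{-\infty}$ with probability at least $1-C\varepsilon$. On this event, the pattern on $A_{j-1}\cup A_j$ is that of the exterior crystal. Center the chains at the origin and take a weak limit of $\psi_L$ along a subsequence. The limit is a ground state of the infinite chain. Its $q$ translates are distinct when $C\varepsilon<\frac12$, which proves (b).

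Changing $N$ at fixed exteriors changes $u_{+\infty}-u_{-\infty}$. Hence $\langle O^\dagger[H,O]\rangle\ge c\lambda\kappa\langle O^\dagger O\rangle$ in the limit, for every local operator $O$ of definite nonzero charge. This proves (c). ∎

## VI. Deformation of the staircase

We now prove Theorem 2. Put $\Lambda=t^{-1/(\alpha+2)}$, so that the claimed order of magnitude is $\Lambda^{1-\alpha}=t\Lambda^3$.

### A. Upper bound

For $\mu<-Ct$ the chain is empty. By particle–hole symmetry, it is full for $\mu>2\zeta(\alpha)+Ct$.

Let $Q=(\varepsilon_0/t)^{1/(\alpha+2)}$. For $q\le Q$, apply Theorem 1 with $\lambda_q=(q/Q)^{(\alpha+2)(\alpha-1)/\alpha}$. The classical staircase is complete and has fewer than $q$ plateaus with denominator $q$. The set on which we have not shown that the density is locked to its classical value thus has measure at most
$$Ct+\sum_{q\le Q}q\lambda_qw_q+\sum_{q>Q}q\,w_q\le CQ^{1-\alpha}.\tag{12}$$

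### B. Lower bound

Let $\Delta g=g_t-g_0$, so that $\partial_\mu\Delta g=\rho_0-\rho_t$ almost everywhere. We show that $\Delta g$ must oscillate.

*Short periods gain little energy.* Take $\mu=\mu_c(p/q)$ with $tq^{\alpha+2}\le c$. A hop starting at a point $z\in A_j$ changes $h(z)-h(z-q)$ by $\pm q$. Hence $e_j\ge1$ before or after the hop.

For $0<\beta\le1$, multiply $\gamma(\eta,\eta')$ by $\beta$ if $e_j(\eta)=0$, and by $1/\beta$ if $e_j(\eta')=0$. Equation (6) remains valid, and Lemma 2 gives
$$T_L\ge-Ct\sum_j(\beta+e_j/\beta),$$
where the sum runs over at most $L/q+2$ cells. Since $U\ge c\kappa\sum_je_j$, the choice $\beta=Ct/\kappa$ yields
$$\Delta g(\mu_c(p/q))\ge-Ct^2q^{\alpha+1}.\tag{13}$$

*Long periods gain energy at first order.* Take $\mu=\mu_c(p'/q')$ and a crystal with heights $a,\dots,a+q'-1$. The height $a$ occurs once per period. At each such point, independently, form an equal superposition of the heights $a$ and $a+q'$. Choose the relative sign so that the corresponding nearest-neighbor hop has energy $-t$.

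No other hop contributes. Violations occur only between the modified points, and they cost at most $Cq'^{-\alpha-2}$ per period. For a large constant $C_0$ we obtain
$$\Delta g(\mu_c(p'/q'))\le-\frac{t}{2q'}\qquad\text{if }q'\ge C_0\Lambda .\tag{14}$$

*Counting.* Let $Q=\lfloor c_0\Lambda\rfloor$, where $c_0$ is a small constant. For small $t$ there are at least $cQ^2$ coprime pairs $q_1,q_2\in(Q/2,Q]$. Each pair determines fractions $p_1/q_1<p_2/q_2$ that are consecutive in the Farey sequence of order $Q$. The intervals $\mathcal J=(\mu_c(p_1/q_1),\mu_c(p_2/q_2))$ are therefore disjoint.

By Theorem 1 and monotonicity, both $\rho_t$ and $\rho_0$ lie in $[p_1/q_1,p_2/q_2]$ on $\mathcal J$. Thus $|\partial_\mu\Delta g|\le4/Q^2$ there.

Among the reduced fractions $(p_1+np_2)/(q_1+nq_2)$ with $n\ge1$, one has its denominator in $[C_0\Lambda,2C_0\Lambda]$. At the center of its plateau, which lies in $\mathcal J$, Eq. (14) gives $\Delta g\le-t/(4C_0\Lambda)$. At the left end of $\mathcal J$, Eq. (13) gives
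$$\Delta g\ge-Cc_0^{\alpha+1}t/\Lambda\ge-t/(8C_0\Lambda)$$
once $c_0$ is small enough. Hence $\rho_t\ne\rho_0$ on a subset of $\mathcal J$ of measure at least $ctQ^2/\Lambda$. Summing over the intervals gives $ct\Lambda^3$.

Finally, suppose Theorem 1 held with $q^{\sigma}$ in place of $q^{\alpha+2}$, for some $\sigma<\alpha+2$. We may assume $\sigma>\alpha$. The sum in Eq. (12) would then be $O(t^{(\alpha-1)/\sigma})$, contradicting the lower bound. ∎

## VII. Correlations inside the lobes

We prove Theorem 3. Write $r=|i-j|$.

*Upper bound.* Once a gap is known, this follows by a standard argument [14–16]. For two-body couplings bounded by $Cr^{-3}$ on a chain, Ref. [14] bounds the commutator of single-site operators by $C(e^{v|\tau|}-1)r^{-3}$, with a constant $v$. At large $|\tau|$, Ref. [15] gives $C(e^{v|\tau|-r/\tau^2}+|\tau|^9r^{-3})$ for $r\ge C|\tau|^3$. The uniform field only contributes a phase to $b_i^\dagger(\tau)$. Together with the trivial bound, these estimates give
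$$\|[b_i^\dagger(\tau),b_j]\|\le C|\tau|(1+|\tau|)^8r^{-3}.$$

Write $\langle[b_i^\dagger(\tau),b_j]\rangle=\int e^{-\mathrm iE\tau}\,d\mathsf m(E)$. By the charge gap, $\mathsf m$ is supported in $|E|\ge\Delta:=c\lambda\kappa$. This holds in finite volume and hence in the limit. Moreover $\int\operatorname{sgn}(E)\,d\mathsf m=2\langle b_i^\dagger b_j\rangle$.

Let $\omega(\tau)$ be the Fourier transform of a smooth even probability density supported in $(-\Delta,\Delta)$. For $|E|\ge\Delta$,
$$\operatorname{sgn}E=\frac1\pi\int\frac{\sin E\tau}{\tau}\,\omega(\tau)\,d\tau .$$
Since $\omega$ decays faster than any power,
$$|\langle b_i^\dagger b_j\rangle|\le Cr^{-3}\int|\omega(\tau)|(1+|\tau|)^8\,d\tau=C_{q,\lambda}\,r^{-3}.$$

*Lower bound.* For $t_r=-t/r^3$, the Perron–Frobenius theorem makes $\psi_L$ strictly positive in its sector. Let the crystal occupy $j$ but not $i$, and put $\phi=b_i^\dagger b_j\psi_L$. By Theorem 1(b), $\|\phi\|^2\ge\frac12$.

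Let $K'$ be $K_L$ without the direct hop between $i$ and $j$. In this sector $K'-\Omega_L$ is strictly positive and has nonpositive off-diagonal entries. Its inverse therefore has nonnegative entries. The eigenvalue equation gives $(K'-\Omega_L)\psi_L\ge tr^{-3}\phi$ entrywise. By the Cauchy–Schwarz inequality,
$$\langle b_i^\dagger b_j\rangle\ge\frac{t}{r^3}\langle\phi|(K'-\Omega_L)^{-1}|\phi\rangle\ge\frac{t}{r^3}\,\frac{\|\phi\|^4}{\langle\phi|K'-\Omega_L|\phi\rangle}.$$
The removed hop has zero expectation in $\phi$. The denominator therefore equals $\langle\phi|[K_L,b_i^\dagger b_j]|\psi_L\rangle\le C$. The resulting bound is uniform in $L$ and passes to the limit. ∎

## VIII. Conclusion

Every step of the dipolar devil's staircase extends to a crystalline, incompressible lobe of height at least $cq^{-5}$, for ferromagnetic and for frustrated tunneling. At least $ct^{-2/5}$ plateaus are therefore present at small $t$. The staircase is altered on a set of chemical potentials whose measure is of order $t^{2/5}$. The algebraic correlations observed in Ref. [3] coexist with a charge gap. They are summable, so they do not signal a condensate.

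Two parts of the picture in Ref. [5] remain unproved. We have not shown that only finitely many plateaus survive at fixed $t$. Nor have we shown that the altered set is mostly liquid: for the liquid itself, Theorem 2 gives only the upper bound. Both questions require control of crystals with $q\gg t^{-1/5}$. A lower bound on the correlations for antiferromagnetic tunneling is also open.
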